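\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rd}{{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
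\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Sharp Convergence Rates for the\\ Mean Field Dynamics of Boson Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons with kinetic energy $(1-\Delta)^{1/2}$ and pair interaction $\lambda/(N|x|)$, all starting in the same state $\ph\in H^s(\bR^3)$. For every $s>1/4$ and every real $\lambda$, we show that the marginal densities follow the relativistic Hartree equation for as long as its solution exists. The potential is not regularized, and any self-adjoint extension of the Hamiltonian may be used. The error in trace norm is $O(N^{-1})$ if $s>1/3$, which includes all states of finite energy, and $O(N^{1-6s+\eps})$ if $1/4<s\le 1/3$. We prove that both exponents are optimal.
\end{abstract}

\section{Introduction}

This paper concerns the time evolution generated by
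\begin{equation}\label{eq:ham}
H_N=\sum_{j=1}^N\om_j+\frac{\lambda}{N}\sum_{i<j}^N V(x_i-x_j),\qquad \om=(1-\Delta)^{1/2},\quad V(x)=\frac1{|x|},
\end{equation}
on the symmetric subspace $L^2_s(\bR^{3N})$. For $\lambda<0$ this is a model of a boson star. Lieb and Yau \cite{LY} found a threshold $\lambda_{\rm crit}\le-4/\pi$ such that, for large $N$, $H_N$ is bounded below if $\lambda>\lambda_{\rm crit}$ and unbounded below if $\lambda<\lambda_{\rm crit}$. We allow all $\lambda\in\bR$. By Hardy's inequality, (\ref{eq:ham}) is a symmetric operator on $H^1\cap L^2_s$. It commutes with complex conjugation, so it has self-adjoint extensions. For each $N$ we fix an arbitrary one and call it $H_N$ again.

Let $\|\ph\|=1$, let $\psi_{N,t}=e^{-itH_N}\ph^{\otimes N}$, and let $\gamma^{(k)}_{N,t}$ be the partial trace of $\pr{\psi_{N,t}}$ over $N-k$ particles. We compare $\gamma^{(k)}_{N,t}$ with $\pr{\ph_t}^{\otimes k}$, where
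\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=\om\ph_t+\lambda(V*|\ph_t|^2)\ph_t,\qquad \ph_0=\ph .
\end{equation}
This equation is globally well-posed in the energy space $H^{1/2}$ if $\lambda>\lambda_{\rm crit}$ \cite{Le}, and solutions can blow up when the attraction is stronger \cite{FL}. Herr and Lenzmann \cite{HL} proved local well-posedness in $H^s$ for $s>1/4$, and showed that the flow map cannot be $C^3$ for $s<1/4$. Our aim is to derive (\ref{eq:hartree}) in the whole range $s>1/4$ and to find the optimal exponent of convergence for each $s$. This exponent is
\[
\min\{1,\,6s-1\}.
\]
In particular, the familiar rate $1/N$ holds well below the energy space, but it fails before well-posedness does.

\bigskip

Equation (\ref{eq:hartree}) was first derived by Elgart and Schlein \cite{ES}, without a rate, for $\ph\in H^1$ and $\lambda>-4/\pi$. Knowles and Pickl \cite{KP} obtained the rate $N^{-1/2}$ for slightly smoother data. Michelangeli and Schlein \cite{MS} treated supercritical couplings up to the blow-up time, for $\ph\in H^2$ and with $V$ replaced by a bounded approximation. Lee \cite{Lee} proved the rate $N^{-1}$ for $k=1$ and $\ph\in H^1$, again with a regularized potential when $\lambda\le\lambda_{\rm crit}$. Using Strichartz estimates, Hott \cite{Ho} lowered the regularity needed for the rate $N^{-1/2}$ to $H^{2/3}$. These last two results are the closest to ours. Liard \cite{Li} obtained convergence without a rate in the energy space, under a bound on $|\lambda|$. For bounded integrable potentials, estimates uniform in time are given in \cite{BDFGL}. For the non-relativistic Coulomb problem see \cite{EY,RS,CLS}. We know of no earlier derivation of (\ref{eq:hartree}) with a rate in $H^{1/2}$, below $H^{1/2}$, or from the unregularized Hamiltonian with $\lambda<\lambda_{\rm crit}$.

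\bigskip

We now describe the method, beginning with a heuristic explanation of the exponent. A wave packet with momentum $\Lambda$ and diameter $\Lambda^{-1/2}$ keeps its shape for times of order one. In $H^s$ it may have amplitude $\Lambda^{-s}$, and its self-interaction in (\ref{eq:hartree}) then changes it by $\Lambda^{1/2-3s}$. In the $N$-body system, two particles in the packet acquire a phase of order $\Lambda^{1/2}/N$. Hartree theory retains this phase only to first order. This is inaccurate from $\Lambda=N^2$ on, which produces an error $N^{1-6s}$.

We therefore cut off $\ph$ at frequency $N^2$, and expand $\psi_{N,t}$ around the Hartree evolution of the truncated function. An $N$-dependent smoothing of the data was already used in \cite{ES}. For the expansion we use the excitation map of \cite{LNSS,LNS}. By a version of the improved Strichartz estimate of Klainerman and Tataru \cite{KT}, the expansion parameter is essentially $g=N^{1/2-2s}$, which is small precisely when $s>1/4$. We count excitations with weights that are constant above $N^\eps$, in the spirit of \cite{KP,RS}. Only sectors with few excitations then enter. On these sectors the interaction is a small perturbation of the kinetic energy, so neither the size of $\lambda$ nor the choice of extension matters.

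For the sharp rate we use the parity of the number of excitations, as in \cite{CLS,Lee,MPP}. By itself this gives only the error $N^{-1/2}g$. The main new step is to show that the Bogoliubov evolution of the vacuum has enough regularity for a two-body smoothing estimate to apply. This improves the error to about $N^{-1}+N^{-1/2}g^3$. For the lower bound we insert the wave packets of \cite{HL} into the $N$-body problem and take a third difference in their amplitude.

\bigskip

Section \ref{sec:spaces} introduces the spaces we work with. In Section \ref{sec:main} we state the results and deduce the upper bound from the propositions of the next four sections. These deal with the number of excitations (Section \ref{sec:apriori}), the Bogoliubov state (Section \ref{sec:bog}), the fluctuation field (Section \ref{sec:field}) and the frequency cutoff (Section \ref{sec:removal}). The lower bounds are proven in Section \ref{sec:opt}. Section \ref{sec:techn}, which is independent of Sections \ref{sec:main}--\ref{sec:opt}, contains the dispersive estimates and other lemmas.

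\bigskip

\emph{Notations.} The symbol $\|\cdot\|$ stands for a Hilbert space norm or an operator norm, and $(\cdot,\cdot)$ is antilinear in its first argument. We write $V_{12}=V(x_1-x_2)$, and $\Sym$ for the orthogonal projection onto symmetric functions. The norms $L^pL^2$ and $L^pH^\sigma$ refer to the time interval $[0,T]$. We denote by $P_L$, $L=1,2,4,\dots$, smooth radial Littlewood--Paley multipliers, with $P_1$ covering the low frequencies. Time indices are often omitted. A constant $C$ does not depend on $N$ or on the extension; $C_N$ may do so.

\section{Spaces of Wave Functions and of Excitations}\label{sec:spaces}

For $0\le b\le1$ we use the translation invariant norms
\[
[f]_b=\sup_{y\in\bR^3}\|V(\cdot-y)^bf\| .
\]
The definition and the inequalities of H\"older and Hardy give
\begin{equation}\label{eq:basic}
\|V_{12}^b\,f\otimes F\|\le[f]_b\|F\|,\qquad [f]_b\le[f]_1^b\|f\|^{1-b},\qquad [f]_1\le2\|f\|_{H^1}.
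\end{equation}
Let $X^\sigma$ be the space of functions $u$ on $[0,T]$ for which $e^{it\om}u_t$ is absolutely continuous in $H^\sigma$, with the norm
\[
\|u\|_{X^\sigma}=\|u_0\|_{H^\sigma}+\|(i\partial_t-\om)u\|_{L^1H^\sigma}.
\]
This norm dominates $\sup_t\|u_t\|_{H^\sigma}$. By Lemma \ref{lm:disp}, it also controls $[u_t]_b$ in $L^{2/b}([0,T])$ whenever $\sigma>b/2$. For the nonlinearity we write
\[
\cT(u_1,u_2,u_3)=\big(V*(\overline{u_1}u_2)\big)u_3 .
\]
If $\ph\in H^s$ with $s>1/4$, then (\ref{eq:hartree}) has a unique solution on a maximal interval $[0,T_*(\ph))$ which belongs to $X^s$ for every $T<T_*(\ph)$; see Lemma \ref{lm:hartree}.

Let $\cF=\bigoplus_{n\ge0}L^2_s(\bR^{3n})$ be the Fock space, with vacuum $\Omega$, number operator $\cN$, creation and annihilation operators $a^*,a$, and fields $\phi(f)=a^*(f)+a(f)$. We write $\dG(A)=\sum_jA_j$, and $\eta^{(n)}$ for the components of $\eta\in\cF$. Given a normalized $u\in L^2(\bR^3)$, put $q=1-\pr{u}$ and $\cQ=\bigoplus_nq^{\otimes n}$. The excitation map $U$ of \cite{LNSS,LNS} is defined by
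\begin{equation}\label{eq:U}
U^*\eta=\sum_{n=0}^N\frac{a^*(u)^{N-n}}{\sqrt{(N-n)!}}\,q^{\otimes n}\eta^{(n)} .
\end{equation}
It is unitary from $L^2_s(\bR^{3N})$ onto $\one(\cN\le N)\cQ\cF$. On this space, for $f,f'\perp u$,
\begin{equation}\label{eq:rules}
\begin{gathered}
Ua^*(u)a(u)U^*=N-\cN,\qquad Ua^*(f)a(u)U^*=a^*(f)\sqrt{N-\cN},\\
Ua^*(f)a(f')U^*=a^*(f)a(f').
\end{gathered}
\end{equation}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\lambda\in\bR$ and $s>1/4$, and let $H_N$ be any self-adjoint extension of (\ref{eq:ham}). Let $\ph\in H^s(\bR^3)$ with $\|\ph\|=1$, let $T<T_*(\ph)$, and let $R\ge\sup_{0\le t\le T}\|\ph_t\|_{H^s}$. Suppose that
\[
\beta\le1\qquad\text{and}\qquad\beta<6s-1 .
\]
Then, for all $t\in[0,T]$ and $N\ge k\ge1$,
\begin{align}
\tr\left|\gamma^{(k)}_{N,t}-\pr{\ph_t}^{\otimes k}\right|&\le CN^{-\beta},\label{eq:rate}\\
1-(\ph_t,\gamma^{(1)}_{N,t}\ph_t)&\le CN^{-1}.\label{eq:depl}
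\end{align}
The constant depends only on $\lambda,s,T,R,k$ and $\beta$.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $\lambda\ne0$ and $T>0$, and fix any self-adjoint extensions $H_N$.
\begin{itemize}
\item[i)] Let $s>1/4$, and let $\cO$ be the (nonempty) set of normalized $\ph\in H^s$ with $T<T_*(\ph)$, with the metric of $H^s$. For all $\ph$ in a dense $G_\delta$ subset of $\cO$ and all $\beta>\min\{1,6s-1\}$,
\[
\limsup_{N\to\infty}\;N^\beta\sup_{0\le t\le T}\tr\left|\gamma^{(1)}_{N,t}-\pr{\ph_t}\right|=\infty .
\]
\item[ii)] If $0\le s<1/4$, then (\ref{eq:depl}) does not hold with a constant depending only on $\lambda,s,T,R$, even for data in $C_0^\infty$.
\end{itemize}
\end{theorem}

\emph{Remarks.}
\begin{itemize}
\item[i)] If $\lambda>\lambda_{\rm crit}$ and $\ph\in H^{1/2}$, then $T_*=\infty$ by \cite{Le}. Thus every marginal converges at rate $1/N$, at every time, for all factorized data of finite energy. This contains the theorem of \cite{ES}. Negative times are treated in the same way.
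\item[ii)] For $1/4<s<1/3$ the expected number of particles outside the state $\ph_t$ stays bounded, although the trace distance is in general much larger than $1/N$.
\item[iii)] We do not decide the borderline case $\beta=6s-1\le1$ in (\ref{eq:rate}). Nor do we decide whether some form of convergence survives for $s\le1/4$.
\end{itemize}

Theorem \ref{thm:opt} is proven in Section \ref{sec:opt}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $s<1/2$ and that $N$ is large. We may also assume $\ph\in H^1$, as long as no constant depends on $\|\ph\|_{H^1}$. Indeed, for fixed $N$, the left sides of (\ref{eq:rate}) and (\ref{eq:depl}) and the quantity $\sup_t\|\ph_t\|_{H^s}$ are continuous in $\ph\in H^s$ by Lemma \ref{lm:hartree}.

\bigskip

\emph{Step 1. Choice of the cutoffs.} Fix $\eps>0$ with $8\eps<2s-1/2$ and $\beta\le6s-1-25\eps$. Put
\begin{equation}\label{eq:par}
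M=\lfloor N^\eps\rfloor,\qquad g=N^{1/2-2s+8\eps},\qquad \alpha=2s-2\eps,\qquad \sigma_0=\tfrac12-s+2\eps,
\end{equation}
and $\Pi=\one(\cN\le M)$. Then $N^{-1/2}\le g\le1$, $\alpha/2<s$, and $(1-\alpha)/2<\sigma_0<s$. Split
\[
\ph=cu_0+v,\qquad v=\one(\om>N^2)\ph,\qquad c=(1-\|v\|^2)^{1/2},
\]
so that $\|u_0\|=1$, $v\perp u_0$ and $\|v\|\le RN^{-2s}$. Let $u_t$ solve
\begin{equation}\label{eq:u}
i\partial_tu=\om u+\lambda_N\cT(u,u,u),\qquad\lambda_N=\lambda(1-1/N),
\end{equation}
with datum $u_0$, and put $w_t=\ph_t-u_t$. We apply Lemma \ref{lm:hartree} with an exponent $s'\in(1/4,s)$, regarding $\ph_t$ as a solution of (\ref{eq:u}) up to an error $O(1/N)$. It shows that $u$ exists on $[0,T]$, that $\|w\|_{X^0}\le CN^{-2s}$, and that
\begin{equation}\label{eq:ubound}
\|u\|_{X^\sigma}\le C_\sigma N^{2(\sigma-s)_+}\qquad(\sigma\ge0).
\end{equation}
In particular $\|w\|_{X^s}\le C$, and by interpolation
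\begin{equation}\label{eq:wbound}
\|w\|_{X^\sigma}\le CN^{2(\sigma-s)}\qquad(0\le\sigma\le s).
\end{equation}

\bigskip

\emph{Step 2. The number of excitations.} Let $q_t,\cQ_t,U_t$ be associated with $u_t$, and let $\xi_t$ be $U_t\psi_{N,t}$ multiplied by the phase in (\ref{eq:xi}). Initially
\[
\xi_0^{(n)}=\binom Nn^{1/2}c^{N-n}v^{\otimes n},\qquad\|\xi_0^{(n)}\|^2\le\frac{(Rg)^{2n}}{n!},\qquad 1-c^N\le R^2g^2 .
\]
Hence the parts $\xi^+$ and $\xi^-$ of $\xi$ with an even and an odd number of particles satisfy
\begin{equation}\label{eq:init}
\|\xi_0^-\|\le Cg,\qquad\|\xi_0^+-\Omega\|\le Cg^2,\qquad\|\xi_0^{(1)}-\sqrt N\,v\|\le Cg^3 .
\end{equation}
Moreover, Proposition \ref{prop:moments} gives
\begin{equation}\label{eq:mom}
\|(\cN+1)^r\xi_t\|\le C_r\qquad(r\ge0,\ 0\le t\le T).
\end{equation}
Since $\|\pr{\ph_t}-\pr{u_t}\|\le2\|w_t\|$, the left side of (\ref{eq:depl}) is at most $2N^{-1}(\xi_t,\cN\xi_t)+8\|w_t\|^2\le C/N$. This proves (\ref{eq:depl}).

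\bigskip

\emph{Step 3. Reduction to the fluctuation field.} Put $y_t=q_t\gamma^{(1)}_{N,t}u_t$ and $z_t=q_t\ph_t=q_tw_t$. We apply Lemma \ref{lm:marg} to $\psi_{N,t}$ and to $\ph_t^{\otimes N}$. In the second state the number of excitations is binomial with mean $N\|z_t\|^2\le C$, and $q_t\pr{\ph_t}u_t=z_t+O(\|w_t\|^2)$. We obtain
\begin{equation}\label{eq:red}
\tr\left|\gamma^{(k)}_{N,t}-\pr{\ph_t}^{\otimes k}\right|\le C\|y_t-z_t\|+CN^{-1}.
\end{equation}
For a normalized $f\perp u_t$, (\ref{eq:rules}) and (\ref{eq:mom}) give
\begin{equation}\label{eq:yfield}
2\re(f,y_t)=\frac2N\re\big(\xi_t,\sqrt{N-\cN}\,a(f)\xi_t\big)=N^{-1/2}(\xi_t,\phi(f)\xi_t)+O(N^{-3/2}).
\end{equation}

\bigskip

\emph{Step 4. Transport to time zero.} Fix $t_0\in[0,T]$ and a normalized $f\in\bigcap_jH^j$ with $f\perp u_{t_0}$. Let $f_t$ be the solution of the real-linear equation (\ref{eq:f}) with $f_{t_0}=f$. Propositions \ref{prop:field} and \ref{prop:removal} state that
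\begin{align*}
\big|N^{-1/2}(\xi_t,\phi(f_t)\xi_t)-2\re(f_0,v)\big|&\le C(N^{-1}+N^{-1/2}Mg^3),\\
\big|\re(f_t,z_t)-\re(f_0,v)\big|&\le C(N^{-1}+N^{1-6s+4\eps}).
\end{align*}

\bigskip

\emph{Step 5. Conclusion.} We have $N^{-1/2}Mg^3\le N^{1-6s+25\eps}\le N^{-\beta}$. Step 4 and (\ref{eq:yfield}) therefore give $|\re(f,y_{t_0}-z_{t_0})|\le CN^{-\beta}$, uniformly in $f$ and $t_0$. The admissible $f$ are dense in the unit sphere of $\{u_{t_0}\}^\perp$. Thus $\|y_{t_0}-z_{t_0}\|\le CN^{-\beta}$, and (\ref{eq:red}) yields (\ref{eq:rate}).
\end{proof}

\section{A-Priori Estimates}\label{sec:apriori}

In this section $u$ is any normalized solution of (\ref{eq:u}) satisfying (\ref{eq:ubound}), and the parameters are those of (\ref{eq:par}). We first compute the generator of the excitations, following \cite{LNS,BPPS}. Put
\[
W=V*|u|^2,\quad\kappa=(u,Wu),\quad h=\om+\lambda_NW,\quad\wt V(x,y)=V(x-y)-W(x)-W(y)+\kappa .
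\]
On $H^1\cap L^2_s(\bR^{3N})$ we have
\begin{equation}\label{eq:split}
H_N-\dG(h)=\frac\lambda N\sum_{i<j}\wt V(x_i,x_j)-\frac{\lambda(N-1)}2\kappa .
\end{equation}
Define a self-adjoint operator $K_1$ and two symmetric functions $Y,K_2\in L^2(\bR^6)$ by
\[
K_1f=\lambda q\cT(u,qf,u),\qquad Y=V_{12}\,u\otimes u,\qquad K_2=\lambda(q\otimes q)Y=\lambda\wt V\,u\otimes u .
\]
As an integral operator, $K_2$ acts by $K_2\overline f=\lambda q\cT(qf,u,u)$. On $n$-particle vectors $\eta$ we set
\begin{align}
\cB(K)\eta&=\tfrac12\sqrt{(n+1)(n+2)}\,\Sym(K\otimes\eta),\label{eq:B}\\
\cC\eta&=\lambda n\sqrt{n+1}\,\cQ\Sym\big(\wt V(x_1,x_2)\,u\otimes\cQ\eta\big).\label{eq:C}
\end{align}
That is, $\cB(K)=\frac12\iint K(x,y)a_x^*a_y^*$ and $\cC=\lambda\cQ\iint\wt V(x,y)u(x)a_x^*a_y^*a_y\cQ$.

Insert $1=q+\pr u$ for both particles, on both sides of $\wt V$ in (\ref{eq:split}). Since $\int\wt V(x,y)|u(y)|^2\rd y=0$, every term in which one particle has $\pr u$ on both sides vanishes. Applying (\ref{eq:rules}) to the nine remaining terms, we find that $\lambda N^{-1}\sum_{i<j}\wt V(x_i,x_j)$ is transformed by $U$ into $\cG-\dG(h)$, where $\cG=\cG_2+\cR+\cG_3+\cG_4$ and
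\begin{align*}
\cG_2&=\dG(h+K_1)+\cB(K_2)+\cB(K_2)^*,\\
\cR&=-\dG(K_1)\frac{\cN}N+\Big\{\cB(K_2)\Big(\frac{\sqrt{(N-\cN)(N-\cN-1)}}N-1\Big)+{\rm h.c.}\Big\},\\
\cG_3&=\frac1N\,\cC\sqrt{N-\cN}+{\rm h.c.},\qquad\qquad\cG_4=\frac\lambda N\,\cQ\sum_{i<j}\wt V(x_i,x_j)\,\cQ .
\end{align*}
All terms except $\dG(h)$ commute with $\cQ$. The operator $\cG_3$ changes the parity of $\cN$, while $\cG^+=\cG-\cG_3$ preserves it.

Let $m=1+[u]_{1/2}^2+\|Y\|$. Since $s>1/4$, Lemmas \ref{lm:disp}--\ref{lm:pair} give
\begin{equation}\label{eq:m}
\|W\|_\infty+\|K_1\|+\|K_2\|_{L^2}\le Cm,\qquad\int_0^Tm\,\rd t\le C .
\end{equation}
For an $n$-particle vector $\eta$ with $n\le N-2$ we have
\begin{equation}\label{eq:BR}
\|\cB(K)\eta\|\le(n+2)\|K\|_{L^2}\|\eta\|,\qquad\|\cR\eta\|\le CN^{-1}m(n+2)^2\|\eta\| .
\end{equation}
Since $\kappa\le\|W\|_\infty\le[u]_1$, we also have $\|\cC\eta\|\le C(n+1)^{3/2}[u]_1\|\eta\|$. By Lemma \ref{lm:disp} and (\ref{eq:ubound}),
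\begin{equation}\label{eq:G3}
\int_0^T\|\cG_3\one(\cN\le M+1)\|\,\rd t\le CN^{-1/2}M^{3/2}\|u\|_{X^{1/2+\eps}}\le Cg .
\end{equation}

For $\psi\in L^2_s(\bR^{3N})$ we define
\begin{equation}\label{eq:xi}
\xi_t=\exp\Big(-\frac{i\lambda(N-1)}2\int_0^t\kappa_\tau\,\rd\tau\Big)\,U_te^{-itH_N}\psi .
\end{equation}
The next lemma is the only place where the domain of $H_N$ enters.

\begin{lemma}\label{lm:gen}
Let $N$ be large and $\psi\in D(H_N)$. Then $\xi\in C^1([0,T],\cF)$, and
\begin{equation}\label{eq:weak}
i\partial_t(\eta,\xi_t)=(\cG\eta,\xi_t)
\end{equation}
for every $\eta$ with at most $M+1$ particles and components in $H^1$. Moreover $\xi_t^{(n)}\in H^1$ for $n\le M$, and $i\partial_t\Pi\xi=\Pi\cG\xi$.
\end{lemma}

\begin{proof}
The first claim holds because $U_t$ is continuously differentiable in norm. From (\ref{eq:U}), $i\partial_tu=hu$ and $i\partial_tq=[h,q]$ we get $i\partial_tU^*\eta=\dG(h)U^*\eta-U^*\dG(h)\eta$. The vector $U^*\eta$ lies in $H^1$, where all extensions agree. Hence, by (\ref{eq:split}),
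\[
(H_N-i\partial_t)U^*\eta=U^*\big(\cG-\tfrac12\lambda(N-1)\kappa\big)\eta ,
\]
and (\ref{eq:weak}) follows. Now let $\eta$ have exactly $n\le M$ particles. On this sector all terms of $\cG$ are bounded, except for $\dG(\om)$ and $\cG_4$. Hardy's inequality gives
\[
\|\cG_4\eta\|\le|\lambda|N^{-1}n^2\|\dG(\om)\eta\|+C_N\|\eta\| .
\]
Since $|\lambda|M^2<N$, the Kato--Rellich theorem shows that the diagonal block $\cG_{nn}$ of $\cG$ is self-adjoint on $H^1\cap L^2_s$. By (\ref{eq:weak}), the functional $\eta\mapsto(\cG_{nn}\eta,\xi_t^{(n)})$ is bounded on $L^2$. Therefore $\xi^{(n)}_t\in H^1$, and (\ref{eq:weak}) becomes the asserted equation.
\end{proof}

\begin{proposition}[Moments of the Number of Excitations]\label{prop:moments}
For large $N$, and for all $r\ge0$, $t\in[0,T]$ and $\psi\in L^2_s(\bR^{3N})$,
\[
\|(\cN+1)^r\xi_t\|\le C_r\|(\cN+1)^{2r/\eps}\xi_0\| .
\]
\end{proposition}

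\begin{proof}
By density we may take $\psi\in D(H_N)$. Let $F(n)=(1+\min\{n,M\})^{4r/\eps}$. The norm of $\xi$ is conserved, and $F(n)-F(M)$ vanishes for $n\ge M$. Hence Lemma \ref{lm:gen} gives
\[
\partial_t(\xi,F(\cN)\xi)=2\sum_{j=1}^2\sum_{n<M}\big(F(n+j)-F(n)\big)\im(\xi^{(n+j)},\cG\xi^{(n)}).
\]
We have $0\le F(n+j)-F(n)\le C_rF(n)/(n+1)$. By (\ref{eq:BR}), the right side is at most $C_r(m+\|\cG_3\Pi\|)(\xi,F(\cN)\xi)$. Gronwall's lemma, (\ref{eq:m}) and (\ref{eq:G3}) yield $(\xi_t,F(\cN)\xi_t)\le C_r(\xi_0,F(\cN)\xi_0)$. Finally, $N+1\le(1+M)^{2/\eps}$, so that $(n+1)^{2r}\le F(n)\le(n+1)^{4r/\eps}$ for all $n\le N$.
\end{proof}

\section{Regularity of the Bogoliubov State}\label{sec:bog}

We approximate $\xi$ by the evolution of $\Omega$ under $\cG_2$. As in \cite{NN}, we truncate this evolution in the number of particles. We also smooth the kernel $K_2$. Let $\Theta=\one(\om\le N^8)$ and $\wt K_2=\lambda(q\Theta\otimes q\Theta)Y$. Let $\wt\cG_2$ be $\cG_2$ with $K_2$ replaced by $\wt K_2$, and define $\Phi$ by
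\[
i\partial_t\Phi=\Pi\wt\cG_2\Pi\,\Phi,\qquad\Phi_0=\Omega .
\]
On $\Pi\cF$ the generator differs from $\dG(\om)$ by an operator which is bounded on every Sobolev space and continuous in $t$. So there is a unique solution, and it is $C^1$ in time with values in every Sobolev space. It is normalized and has only even components.

Let $f_t$ solve
\begin{equation}\label{eq:f}
i\partial_tf=(h+K_1)f-K_2\overline f ,
\end{equation}
where $f_{t_0}$ is normalized, lies in $\bigcap_jH^j$, and is orthogonal to $u_{t_0}$. Then $f$ has the same smoothness as $\Phi$, and $f_t\perp u_t$ for all $t$. By (\ref{eq:m}) and Gronwall's lemma, $\|f\|_{X^0}\le C$. The commutation relations give
\begin{equation}\label{eq:comm}
i\partial_t\phi(f)=[\cG_2,\phi(f)] .
\end{equation}
We put $\Xi=\phi(f)\Phi$. This vector has only odd components and at most $M+1$ particles.

\begin{proposition}\label{prop:bog}
Let $\eta=\Phi$ or $\eta=\Xi$. Then $\cQ\eta=\eta$ and $\|\eta_t^{(n)}\|\le C_r(n+1)^{-r}$ for all $r\ge0$. Moreover,
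\begin{align}
\|V_{12}^{1-\alpha}\eta^{(n)}\|_{L^2L^2}&\le C_rn^{-r}(1+N^{1/2}g^3)\qquad(n\ge2),\label{eq:bog1}\\
\|(i\partial_t-\cG^+)\eta\|_{L^1L^2}&\le Cg^2 .\label{eq:bog2}
\end{align}
\end{proposition}

\begin{proof}
Since $i\partial_t\cQ=[\dG(h),\cQ]$, the vector $\cQ\Phi$ solves the same equation as $\Phi$, so $\cQ\Phi=\Phi$. The moments of $\cN$ in $\Phi$ are bounded by the proof of Proposition \ref{prop:moments}. Both properties pass to $\Xi$.

Next we estimate derivatives of $\Phi$. Let $\sigma$ be $\sigma_0$ or $\sigma_1=1/2+\eps$, and put
\[
m_\sigma=m\|u\|_{H^\sigma}+[u]_\alpha\sum_LL^\sigma[P_Lu]_{1-\alpha}+\|\om_1^\sigma\Theta_1Y\|,\qquad D_\sigma=\int_0^Tm_\sigma\,\rd t .
\]
By (\ref{eq:m}) and Lemma \ref{lm:disp}, the first two terms contribute at most $C\|u\|_{X^{\sigma+\sigma_0+\eps}}$ to $D_\sigma$. For $\sigma=\sigma_0$ the same holds for the third term, by Lemma \ref{lm:pair}. For $\sigma=\sigma_1$ the third term is at most $N^{16\eps}\|\om_1^{1/2-\eps}Y\|$, and it contributes at most $CN^{16\eps}\|u\|_{X^{1-s}}$. Thus (\ref{eq:ubound}) gives
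\begin{equation}\label{eq:D}
D_{\sigma_0}\le CN^{(2-6s+10\eps)_+}\le C(1+N^{1/2}g^3),\qquad D_{\sigma_1}\le CN^{2-4s+16\eps}=CNg^2 .
\end{equation}

Write $A=\lambda_NW+K_1$, $\cB=\cB(\wt K_2)$ and $\cK=\dG(\om^{2\sigma})$. For a one-particle function $\chi$ we have $\|\om^\sigma q\chi\|\le\|\om^\sigma\chi\|+\|u\|_{H^\sigma}\|\chi\|$. Together with Lemma \ref{lm:tri} iii), this gives
\begin{equation}\label{eq:A}
\|\om^\sigma A\chi\|\le Cm\|\om^\sigma\chi\|+Cm_\sigma\|\chi\|,\qquad\|\om_1^\sigma\wt K_2\|_{L^2}\le Cm_\sigma .
\end{equation}
Let $d_n=\|\cK^{1/2}\Phi^{(n)}\|=\sqrt n\,\|\om_1^\sigma\Phi^{(n)}\|$. Since $\cK$ commutes with $\Sym$, (\ref{eq:B}) and (\ref{eq:A}) imply
\begin{equation}\label{eq:KZ}
\|\cK^{1/2}Z\Phi^{(n)}\|\le C(n+1)\big(md_n+m_\sigma\|\Phi^{(n)}\|\big)\qquad\text{for }Z=\dG(A),\ \cB,\ \cB^* .
\end{equation}
The quantity $E_r=\sum_n(n+1)^rd_n^2$ vanishes at $t=0$ and satisfies
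\begin{align*}
\tfrac12\partial_tE_r={}&\sum_n(n+1)^r\,n\im(\om_1^\sigma\Phi^{(n)},\om_1^\sigma A_1\Phi^{(n)})\\
&+\sum_n\big((n+3)^r-(n+1)^r\big)\im(\cK\Phi^{(n+2)},\cB\Phi^{(n)})\\
&+\sum_n(n+1)^r\im(\Phi^{(n+2)},[\cK,\cB]\Phi^{(n)}).
\end{align*}
We use (\ref{eq:A}) in the first sum and (\ref{eq:KZ}) in the second. In the third, $[\cK,\cB]=\cB((\om_1^{2\sigma}+\om_2^{2\sigma})\wt K_2)$; we move one factor $\om^\sigma$ onto $\Phi^{(n+2)}$ and use (\ref{eq:A}). Each summand is then bounded by
\[
C_r(n+1)^r(d_n+d_{n+2})\big(md_n+(n+1)m_\sigma\|\Phi^{(n)}\|\big).
\]
Hence $\partial_tE_r\le C_r(mE_r+m_\sigma E_r^{1/2})$, and so $E_r^{1/2}\le C_rD_\sigma$ for every $r$. Using (\ref{eq:KZ}) in the equation for $\Phi$, we conclude that
\begin{equation}\label{eq:PhiX}
\sup_t\|\om_1^\sigma\Phi_t^{(n)}\|+\|\om_1^\sigma(i\partial_t-\dG(\om))\Phi^{(n)}\|_{L^1L^2}\le C_rn^{-r}D_\sigma\qquad(n\ge1).
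\end{equation}

Let $(b,\sigma)$ be $(1-\alpha,\sigma_0)$ or $(1,\sigma_1)$. We claim that
\begin{equation}\label{eq:Veta}
\|V_{12}^b\eta^{(n)}\|_{L^2L^2}\le C_rn^{-r}D_\sigma\qquad(n\ge2).
\end{equation}
For $\eta=\Phi$ this follows from (\ref{eq:PhiX}) and Lemma \ref{lm:disp} ii). For $\eta=\Xi$ we write
\[
\Xi^{(n)}=\sqrt{n+1}\int\overline{f(x)}\,\Phi^{(n+1)}(x_1,\dots,x_n,x)\,\rd x+\frac1{\sqrt n}\sum_{j=1}^nf(x_j)\,\Phi^{(n-1)}\big((x_i)_{i\ne j}\big).
\]
The integral and the terms with $j\ge3$ are controlled by (\ref{eq:Veta}) for $\Phi$. To the term $j=2$ we apply Lemma \ref{lm:disp} ii). The derivative $\om_1^\sigma$ acts only on $\Phi^{(n-1)}$, so (\ref{eq:PhiX}) and $\|f\|_{X^0}\le C$ suffice. The term $j=1$ has the same norm. This proves (\ref{eq:Veta}), and (\ref{eq:bog1}) follows from (\ref{eq:D}).

It remains to show (\ref{eq:bog2}). From (\ref{eq:Veta}) with $b=1$, (\ref{eq:D}), (\ref{eq:m}) and (\ref{eq:BR}) we get
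\[
\|(\cG_4+\cR)\eta\|_{L^1L^2}\le C(g^2+N^{-1})\le Cg^2 .
\]
Further,
\[
e:=(i\partial_t-\cG_2)\Phi=(\Pi-1)\cB\Phi+(\wt\cG_2-\cG_2)\Phi ,
\]
and $(i\partial_t-\cG_2)\Xi=\phi(f)e$ by (\ref{eq:comm}). The first term of $e$ involves only $\Phi^{(M-1)}$ and $\Phi^{(M)}$, which are smaller than any power of $1/N$. For the second term, Lemma \ref{lm:pair} gives
\[
\|K_2-\wt K_2\|_{L^1L^2}\le CN^{-2}\|\om_1^{1/4}Y\|_{L^1L^2}\le CN^{-2}\|u\|_{X^{1/2}}\le CN^{-1}.
\]
With the moment bounds we obtain $\|(\cN+1)^{1/2}e\|_{L^1L^2}\le C/N\le Cg^2$, which completes the proof.
\end{proof}

\section{Evolution of the Fluctuation Field}\label{sec:field}

We return to the vector $\xi_t$ of Step 2. Note that $\ph^{\otimes N}\in H^1\cap L^2_s\subset D(H_N)$, so Lemma \ref{lm:gen} applies.

\begin{lemma}\label{lm:parity}
For $t\in[0,T]$ we have $\|\xi_t^-\|\le Cg$ and $\|\xi_t^+-\Phi_t\|\le Cg^2$.
\end{lemma}

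\begin{proof}
By (\ref{eq:mom}), $\|(1-\Pi)\xi\|\le C_rN^{-r}$ for all $r$. Lemma \ref{lm:gen} gives
\begin{equation}\label{eq:pm}
(i\partial_t-\Pi\cG^+\Pi)\Pi\xi^\pm=\Pi\cG_3\xi^\mp+\Pi\cG^+(1-\Pi)\xi^\pm .
\end{equation}
Since $\|\Pi\cG^+(1-\Pi)\|\le CMm$, the last term is $O(1/N)$ in $L^1L^2$. The operator $\Pi\cG^+\Pi$ is symmetric on $H^1$, so it drops out of the time derivative of the norm. Hence (\ref{eq:init}) and (\ref{eq:G3}) give $\|\Pi\xi^-_t\|\le Cg$.

By (\ref{eq:bog2}), $\Pi\xi^+-\Phi$ satisfies (\ref{eq:pm}) with an additional source of size $Cg^2$ in $L^1L^2$. We now know that $\|\Pi\cG_3\xi^-\|_{L^1L^2}\le Cg^2$. Together with (\ref{eq:init}), this gives the second bound.
\end{proof}

\begin{proposition}\label{prop:field}
For $t\in[0,T]$,
\[
\big|(\xi_t,\phi(f_t)\xi_t)-2\sqrt N\re(f_0,v)\big|\le C(N^{-1/2}+Mg^3).
\]
\end{proposition}

\begin{proof}
The field changes parity, so $(\xi,\phi(f)\xi)=2\re(\xi^+,\phi(f)\xi^-)$. Splitting $\xi^-$ by $\Pi$ and using (\ref{eq:mom}) and Lemma \ref{lm:parity}, we find $\|\phi(f)\xi^-\|\le CMg$. We replace $\xi^+$ by $\Phi$ and obtain, since $\Xi$ is odd,
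\[
(\xi,\phi(f)\xi)=2\re(\Xi,\xi)+O(Mg^3).
\]
By (\ref{eq:init}), $(\Xi_0,\xi_0)=(f_0,\xi_0^{(1)})=\sqrt N(f_0,v)+O(g^3)$. By (\ref{eq:weak}) and parity,
\[
i\partial_t(\Xi,\xi)=\big((\cG^+-i\partial_t)\Xi,\xi^-\big)+(\cG_3\Xi,\xi^+-\Phi)+(\cG_3\Xi,\Phi).
\]
The time integrals of the first two terms are $O(g^3)$, by (\ref{eq:bog2}), (\ref{eq:G3}) and Lemma \ref{lm:parity}. For the third term, let $\{\eta,\eta'\}=\{\Phi,\Xi\}$. We write $V=V^{1-\alpha}V^\alpha$ in (\ref{eq:C}) and use (\ref{eq:basic}):
\[
|(\eta^{(n+1)},\cC\eta'^{(n)})|\le Cn^{3/2}\Big([u]_\alpha\|V_{12}^{1-\alpha}\eta^{(n+1)}\|+m\|\eta^{(n+1)}\|\Big)\|\eta'^{(n)}\| .
\]
Since $\alpha/2<s$, the function $[u_t]_\alpha$ is bounded in $L^2([0,T])$. Summing over $n$ and using Proposition \ref{prop:bog}, we get
\[
\int_0^T|(\cG_3\Xi,\Phi)|\,\rd t\le CN^{-1/2}(1+N^{1/2}g^3).\qedhere
\]
\end{proof}

\section{Removal of the Frequency Cutoff}\label{sec:removal}

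The vector $z_t=q_t\ph_t$ can be as large as $N^{-2s}$, which exceeds the error we are aiming for. We show that it follows the linearized Hartree equation, to which (\ref{eq:f}) is dual.

\begin{proposition}\label{prop:removal}
For $t\in[0,T]$ we have $|\re(f_t,z_t)-\re(f_0,v)|\le C(N^{-1}+N^{1-6s+4\eps})$.
\end{proposition}

\begin{proof}
Since $i\partial_tq=[h,q]$,
\[
i\partial_tz=hz+\lambda q\big(V*(2\re\overline uw+|w|^2)\big)\ph_t+\lambda N^{-1}qW\ph_t .
\]
Both $u$ and $u+w$ are normalized, so $2\re(u,w)=-\|w\|^2$. Hence $2\re\overline uw=2\re\overline uz-\|w\|^2|u|^2$, and
\[
i\partial_tz=(h+K_1)z+K_2\overline z+\lambda q\rho,
\]
where
\[
\rho=\cT(w,w,\ph_t)+\cT(u,w,w)+\cT(w,u,w)-\|w\|^2Wu+N^{-1}W\ph_t .
\]
The last two terms are $O(1/N)$ in $L^1L^2$. By Lemma \ref{lm:tri} i), each of the first three has norm at most $\|w\|[w]_{1-\alpha}([u]_\alpha+[\ph_t]_\alpha)$. By Lemma \ref{lm:disp} and (\ref{eq:wbound}), the time integral of this expression is at most
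\[
C\|w\|_{X^0}\|w\|_{X^{\sigma_0}}\le CN^{1-6s+4\eps}.
\]
The kernel $K_2$ is symmetric, so $(K_2\overline f,z)+(f,K_2\overline z)$ is real. With (\ref{eq:f}) this gives $\partial_t\re(f,z)=\lambda\im(f,\rho)$. Since $z_0=v$, the claim follows.
\end{proof}

\section{Optimality of the Rates}\label{sec:opt}

We start with two facts about (\ref{eq:hartree}). Fix a normalized $\zeta\in C_0^\infty(\bR^3)$, and put $W_\zeta=V*|\zeta|^2$ and $\kappa_\zeta=(\zeta,W_\zeta\zeta)>0$. For $1\le\mu\le\Lambda$ and $p_0=(\Lambda,0,0)$, define unitary operators $S_t$ by
\[
(S_tF)(x)=\mu^{3/2}e^{ip_0\cdot x-it\om(p_0)}F\big(\mu(x-t\nabla\om(p_0))\big),
\]
where $\om(p)=(1+p^2)^{1/2}$.

\begin{lemma}\label{lm:packet}
\begin{itemize}
\item[i)] Let $\theta\ge0$, $\tau=\theta^2\mu\le\tau_0$, and let $\delta=\mu^2/\Lambda$ be small, depending on $\tau_0$. Then the solution of (\ref{eq:hartree}) with datum $\theta S_0\zeta$ exists on $[0,T]$. It equals $\theta S_t\zeta_t$, where, with constants depending on $\tau_0$,
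\[
\|\zeta_t-e^{-i\lambda\tau tW_\zeta}\zeta\|_{H^1}\le C\delta,\qquad(e^{-iT\om}S_0\zeta,S_T\zeta_T)=1-i\lambda T\kappa_\zeta\tau+O(\tau\delta+\tau^2).
\]
\item[ii)] Let $\ph'_t,\ph''_t$ be $H^1$ solutions on $[0,T]$. For large $|y|$, the solution with datum $\ph'_0+\ph''_0(\cdot-y)$ exists on $[0,T]$. Its distance from $\ph'_t+\ph''_t(\cdot-y)$ in $X^1$ tends to zero as $|y|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The equation for $\zeta_t$ is $i\partial_t\zeta_t=r(-i\nabla)\zeta_t+\lambda\tau\cT(\zeta_t,\zeta_t,\zeta_t)$, with
\[
r(p)=\om(p_0+\mu p)-\om(p_0)-\mu p\cdot\nabla\om(p_0).
\]
We have $|r(p)|\le C\delta p^2$: use Taylor's formula if $\mu|p|\le\Lambda/2$, and $|r(p)|\le2\mu|p|$ otherwise. Thus $e^{-i\lambda\tau tW_\zeta}\zeta$, which is bounded in $H^3$, solves the equation up to an error $O(\delta)$ in $H^1$. By Lemma \ref{lm:tri} ii), $\cT$ is bounded on $H^1$. Gronwall's lemma and a continuity argument give existence and the first bound. By Duhamel's formula, the scalar product equals
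\[
1-i\lambda\tau\int_0^T\big(e^{-itr(-i\nabla)}\zeta,\cT(\zeta_t,\zeta_t,\zeta_t)\big)\rd t ,
\]
and the integrand is $\kappa_\zeta+O(\delta+\tau)$.

ii) The mixed terms in the nonlinearity tend to zero in $H^1$ for each $t$. This is clear for functions in $C_0^\infty$, and follows in general from the boundedness of $\cT$. Now use dominated convergence and Lemma \ref{lm:hartree} ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} i)]
The set $\cO$ is open in the complete metric space $\{\ph\in H^s:\|\ph\|=1\}$. It is nonempty by Lemma \ref{lm:packet} i) with $\theta=\mu=1$. For $\beta>\min\{1,6s-1\}$ and $A>0$, let $\cZ$ be the set of $\ph\in\cO$ such that
\[
\tr\left|\gamma^{(1)}_{N,t}-\pr{\ph_t}\right|\le AN^{-\beta}\qquad\text{for all $N$ and all }t\in[0,T].
\]
This set is closed in $\cO$. By Baire's theorem, applied to rational $\beta$ and $A$, it suffices to show that $\cZ$ has no interior. Suppose that it has an interior point $\ph^*$; we may take $\ph^*\in C_0^\infty$. Let $u$ solve (\ref{eq:u}) with $u_0=\ph^*$. Then $u$ is bounded in every $X^\sigma$, and $\|u_t-\ph^*_t\|_{H^1}\le C/N$. Hence Section \ref{sec:apriori} applies to $u$, with any admissible choice of the parameters.

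\medskip

\emph{The case $s\ge1/3$.} Here $\beta>1$, and we use the known fact that pairs of excitations are created (compare \cite{LNS,MPP}). Define $\xi$ by (\ref{eq:xi}) with $\psi=(\ph^*)^{\otimes N}$, so that $\xi_0=\Omega$. Then $(\xi_t,\cN\xi_t)\le2AN^{1-\beta}+C/N\to0$. Taking $\eta=\Omega$ in (\ref{eq:weak}), we see that $\xi_t\to\Omega$ uniformly in $t$. Taking a fixed two-particle vector $\eta\in H^1$, we then get $\int_0^t(\eta,K_2)\rd t'\to0$ for all $t\le T$. So the kernel $K_2=\lambda\wt V\ph^*_t\otimes\ph^*_t$, formed with $\ph^*_t$ in place of $u_t$, vanishes identically. This is impossible, because $\wt V$ tends to infinity on the diagonal.

\medskip

\emph{The case $1/4<s<1/3$.} Choose $\nu>0$ with $6s-1+5\nu<\beta$, and put
\[
\mu=N^{1+\nu},\qquad\Lambda=N^{2+3\nu},\qquad\theta_0=N^{-\nu}\Lambda^{-s}.
\]
Let $\chi=(S_0\zeta)(\cdot-y)$, with $|y|$ so large that $\chi$ and $\ph^*$ have disjoint supports. For $0\le\theta\le3\theta_0$ let $\ph^\theta=\ph^*\cos\theta+\chi\sin\theta$. Since $\|\chi\|_{H^s}\le C\Lambda^s$, all these data belong to $\cZ$ when $N$ is large. Put $f=q_Te^{-iT\om}\chi$ and
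\[
G(\theta)=(f,\gamma^{(1)}_{N,T}u_T),\qquad G_H(\theta)=(f,\ph^\theta_T)(\ph^\theta_T,u_T),
\]
where $\gamma^{(1)}_{N,T}$ belongs to the datum $\ph^\theta$. Then $|G-G_H|\le AN^{-\beta}$. We compare the third differences
\[
\Delta^3G=G(3\theta_0)-3G(2\theta_0)+3G(\theta_0)-G(0)\qquad\text{and}\qquad\Delta^3G_H .
\]

Let $\xi^\theta_t$ be the vector (\ref{eq:xi}) for $\psi=(\ph^\theta)^{\otimes N}$. Since $N\theta_0^2\le1$, all moments of $\cN$ in $\xi_0^\theta$ are bounded. By (\ref{eq:rules}),
\[
\partial_\theta\xi_0^\theta=\big(a^*(\chi)\sqrt{N-\cN}-\sqrt{N-\cN}\,a(\chi)\big)\xi_0^\theta .
\]
The map $\xi_0\mapsto\xi_T$ is linear and does not depend on $\theta$. So Proposition \ref{prop:moments} gives $\|(\cN+1)\partial_\theta^j\xi_T^\theta\|\le CN^{j/2}$ for $j\le3$. As $G(\theta)=N^{-1}(\xi_T^\theta,\sqrt{N-\cN}a(f)\xi_T^\theta)$, we get $|G'''|\le CN$. Therefore, uniformly in $y$,
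\[
|\Delta^3G|\le CN\theta_0^3 .
\]

To evaluate $G_H$ we let $|y|\to\infty$ at fixed $N$ and use Lemma \ref{lm:packet}. Here $\delta=N^{-\nu}$ and $\tau=\mu\sin^2\theta\le9N^{1-4s}$ both tend to zero with $1/N$. The solution with datum $\ph^*\cos\theta$ is $\ph_t^*+O(\theta^2)$. With $c_N=(\ph_T^*,u_T)\to1$ we obtain
\begin{align*}
\lim_{|y|\to\infty}G_H(\theta)&=\sin\theta\,\big(1-i\lambda T\kappa_\zeta\tau+o(\tau)\big)\big(c_N+O(\theta^2)\big)\\
&=c_N\theta-i\lambda T\kappa_\zeta\mu\theta^3+o(\mu\theta_0^3)
\end{align*}
as $N\to\infty$. Thus $|\Delta^3G_H|\ge|\lambda|T\kappa_\zeta\mu\theta_0^3$ if first $N$ and then $|y|$ is large. Since $N=o(\mu)$, it follows that
\[
8AN^{-\beta}\ge\tfrac12|\lambda|T\kappa_\zeta\,\mu\theta_0^3\ge\tfrac12|\lambda|T\kappa_\zeta\,N^{1-6s-5\nu}
\]
for all large $N$. This contradicts the choice of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt} ii)]
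Fix a normalized $\ph^*\in C_0^\infty$ with $T<T_*(\ph^*)$, and let $R=1+\sup_{t\le T}\|\ph_t^*\|_{H^1}$. Call a normalized $\ph\in C_0^\infty$ admissible if $T<T_*(\ph)$ and $\sup_{t\le T}\|\ph_t\|_{H^s}\le R$. Suppose that (\ref{eq:depl}) holds with one constant $A$ for all $N$ and all admissible data.

We first show that the Hartree flow is then Lipschitz. Let $J=J^*$ be a one-particle operator with $\|J\|\le1$, and let $j=(\ph_T,J\ph_T)$. With $q$ and $U$ associated with $\ph_T$, we have $J-j=q(J-j)q+|qJ\ph_T\rangle\langle\ph_T|+|\ph_T\rangle\langle qJ\ph_T|$. Hence (\ref{eq:rules}) gives
\[
\|(N^{-1}\dG(J)-j)\psi_{N,T}\|\le4N^{-1/2}\|(\cN+1)^{1/2}U\psi_{N,T}\|\le4\sqrt{(A+1)/N}.
\]
Let $\ph'$ be another admissible datum, with $0<\|\ph-\ph'\|\le1$, and choose $N=\lfloor\|\ph-\ph'\|^{-2}\rfloor$. Then $|(\psi_{N,T},\psi'_{N,T})|=|(\ph,\ph')|^N\ge1/2$. Letting $\dG(J)$ act on either side of this scalar product, we find $|j-j'|\le16\sqrt{(A+1)/N}$. Therefore
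\begin{equation}\label{eq:lip}
\tr\big|\pr{\ph_T}-\pr{\ph'_T}\big|\le32\sqrt{A+1}\,\|\ph-\ph'\| .
\end{equation}

Now fix a large $\tau$, and $\nu>0$ with $(2+\nu)s<1/2$. Let $\Lambda=\mu^{2+\nu}$ and $\theta=(\tau/\mu)^{1/2}$, and put
\[
\ph=(1-\theta^2)^{1/2}\ph^*+\theta(S_0\zeta)(\cdot-y).
\]
Define $\ph'$ in the same way, with $\tau+1$ in place of $\tau$. Take first $\mu$ and then $|y|$ large. Since $\theta\Lambda^s\to0$, both data are admissible by Lemma \ref{lm:packet}, and $\|\ph-\ph'\|\le\theta/\tau$. The same lemma shows that
\[
\big\|\big(\pr{\ph_T}-\pr{\ph_T'}\big)\ph_T^*\big\|\ge\theta\Big(\|(e^{-i\lambda TW_\zeta}-1)\zeta\|-\tau^{-1}-o(1)\Big)
\]
as $\mu\to\infty$. The norm on the right is positive, because $-\Delta W_\zeta=4\pi|\zeta|^2$ prevents $W_\zeta$ from being locally constant where $\zeta\ne0$. For large $\tau$ this contradicts (\ref{eq:lip}).
\end{proof}

\section{Some Technical Results}\label{sec:techn}

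The first lemma says that, after averaging in time, a factor $V^b$ costs just over $b/2$ derivatives instead of $b$. Part i) is a form of the improved Strichartz estimate of \cite{KT}; we include a proof. The point of part ii) is that only one of the two interacting particles has to be regular.

\begin{lemma}\label{lm:disp}
Let $0\le b\le1$ and $\sigma>b/2$. There is $C=C(b,\sigma,T)$ with the following properties.
\begin{itemize}
\item[i)] $\big\|[u_t]_b\big\|_{L^{2/b}([0,T])}\le C\|u\|_{X^\sigma}$.
\item[ii)] For functions $F_t$ of $n\ge2$ particles, not necessarily symmetric,
\[
\|V_{12}^bF\|_{L^2L^2}\le C\|\om_1^\sigma F_0\|+C\Big\|\om_1^\sigma\Big(i\partial_t-\sum_{j=1}^n\om_j\Big)F\Big\|_{L^1L^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality it is enough to treat free solutions. By H\"older's inequality and dyadic summation, it is enough to treat $b=1$ at frequency $L$, with a constant $CL^{1/2}\log(2L)$.

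i) Since $\om-|\nabla|$ is bounded on $H^\sigma$, we may take $u_t=e^{-it|\nabla|}P_Lf$. For $L=1$ we use Hardy's inequality. For $L\ge2$, let $\vartheta(|p|/L)$ be the symbol of $P_L$. The convolution kernel of $e^{-it|\nabla|}P_L^2$ is
\[
G_t(x)=\frac1{2\pi^2|x|}\int_0^\infty e^{-it\rho}\vartheta(\rho/L)^2\sin(\rho|x|)\,\rho\,\rd\rho,\qquad|G_t(x)|\le\frac{CL^2}{|x|\,\big(1+L\big||x|-|t|\big|\big)^2}.
\]
Its absolute integral over any ball of radius $r$ is at most $CLr^2/|t|$. In the region $|x|\ge|t|/2$ this holds because a sphere meets the ball in area at most $Cr^2$. In the region $|x|<|t|/2$ it holds because $|G_t(x)|\le CL/(|t||x|)$. By Schur's test, for any two balls $B,B'$ of radius $r$,
\[
\|\one_Be^{-it|\nabla|}P_L^2\one_{B'}\|\le C\min\{1,Lr^2/|t|\}.
\]
We apply the $TT^*$ argument to $f\mapsto\one_{B(y(t),r)}u_t$, where $y(t)$ is any measurable function. For $r\ge L^{-2}$ this gives
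\[
\int_0^T\sup_y\|\one_{B(y,r)}u_t\|^2\rd t\le C\|f\|^2\int_0^T\min\{1,Lr^2/t\}\,\rd t\le CLr^2\log(2L)\|f\|^2 .
\]
With a sum over dyadic $r$ we have
\[
[u_t]_1^2\le\|u_t\|^2+C\sum_{L^{-2}\le r\le1}r^{-2}\sup_y\|\one_{B(y,r)}u_t\|^2+CL^{-2}\|u_t\|_\infty^2 .
\]
Since $\|u_t\|_\infty^2\le CL^3\|f\|^2$, the time integral is at most $CL\log^2(2L)\|f\|^2$.

ii) The evolution of $x_3,\dots,x_n$ commutes with $V_{12}$, so we may take $n=2$. We use the variables $x=x_1-x_2$ and $x_2$, and take the Fourier transform in $x_2$. This fixes the total momentum $Q$. The momentum $p$ conjugate to $x$ is that of the first particle, and the kinetic energy is $E(p)=\om(p)+\om(Q-p)$. It suffices to show, uniformly in $Q$, that
\begin{equation}\label{eq:fiber}
\int_0^T\|Ve^{-itE}f\|^2\rd t\le CL\log(2L)\|f\|^2\qquad\text{if }\operatorname{supp}\wh f\subset\{|p|\le2L\}.
\end{equation}
We claim that, for every cube $\square$ of side $\mu\ge1$ and every $j\in\mathbb Z$,
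\begin{equation}\label{eq:meas}
\big|\{p\in\square:\ |p|\le2L,\ j\le E(p)<j+1\}\big|\le CL\min\{\mu,L\}.
\end{equation}
We may assume $\mu\le4L$. The region $|p|\le1$ has bounded measure. Where $|p|\ge\max\{1,|Q|\}$, the radial derivative of $E$ is at least $1/2$, so each ray from the origin meets the set in length at most $2$. If $d=\max_\square|p|$, the cube subtends a solid angle at most $C\mu^2/d^2$. Hence this region contributes at most $C\mu^2$. Where $1\le|p|\le|Q|$, we use as coordinates $e_1=\om(p)$, $e_2=\om(Q-p)$ and the angle $\vartheta$ around the axis $Q$. In these coordinates
\[
\rd p=|Q|^{-1}e_1e_2\,\rd e_1\rd e_2\rd\vartheta,\qquad|Q|^{-1}e_1e_2\le CL .
\]
On $\square$ the variable $e_1$ ranges over an interval of length at most $\sqrt3\mu$, and for given $e_1$ the variable $e_2$ ranges over an interval of length $1$. This proves (\ref{eq:meas}).

Tile momentum space with cubes of side $\mu$, and write $f=\sum f_\square$ accordingly. We majorize $\one_{[0,T]}$ by a nonnegative Schwartz function with compactly supported Fourier transform. For every $x$ we then obtain
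\[
\int_0^T|(e^{-itE}f_\square)(x)|^2\rd t\le C\sum_j\Big(\int_{j\le E<j+1}|\wh f_\square|\,\rd p\Big)^2\le CL\min\{\mu,L\}\|f_\square\|^2 .
\]
Choose a Schwartz function $\chi$ with $|\chi|\ge1$ on the unit ball and $\wh\chi$ supported in the unit ball. The functions $\chi(\mu x)e^{-itE}f_\square$ have Fourier supports of bounded overlap. Hence
\[
\int_0^T\|\one(|x|\le1/\mu)\,e^{-itE}f\|^2\rd t\le C\mu^{-3}L\min\{\mu,L\}\|f\|^2 .
\]
Multiplying by $\mu^2$ and summing over dyadic $\mu\ge1$ gives (\ref{eq:fiber}).
\end{proof}

The next two lemmas control the nonlinearity and the pair function.

\begin{lemma}\label{lm:tri}
Let $0\le b\le1$ and $\sigma\ge0$, and let $u_1,u_2,u_3\in L^2$ have finite norms $[\,\cdot\,]_{1/2}$. Write $\cT=\cT(u_1,u_2,u_3)$.
\begin{itemize}
\item[i)] $\|\cT\|\le\|u_i\|\,[u_j]_b\,[u_l]_{1-b}$ for every permutation $(i,j,l)$ of $(1,2,3)$.
\item[ii)] $\|\cT\|_{H^\sigma}\le C\sum_i\|u_i\|_{H^\sigma}\prod_{j\ne i}[u_j]_{1/2}$.
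\item[iii)] If one argument is $f$ and the other two are $u$, then
\[
\|\cT\|_{H^\sigma}\le C[u]_{1/2}^2\|f\|_{H^\sigma}+C\|f\|\,[u]_b\sum_LL^\sigma[P_Lu]_{1-b}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a normalized $u_4$ we have
\[
|(u_4,\cT)|\le\iint V(x-y)\,|u_1u_2|(y)\,|u_3u_4|(x)\,\rd x\,\rd y .
\]
Group the four functions into two pairs, each containing a function of $x$ and a function of $y$, with $u_i$ and $u_4$ in different pairs. Then $u_j$ and $u_l$ are also in different pairs. Attach $V^b$ to the pair of $u_j$ and $V^{1-b}$ to that of $u_l$. The Schwarz inequality and (\ref{eq:basic}) give i), and hence the case $\sigma=0$ of ii) and iii).

For $\sigma>0$, write $\cT$ as the telescoping sum of the differences of $\cT(P_{\le L}u_1,P_{\le L}u_2,P_{\le L}u_3)$ at consecutive values of $L$. Each difference is a sum of three terms with Fourier support in $\{|p|\le CL\}$. In each term one argument carries $P_L$, and the others carry $P_{\le L}$ or $P_{\le L/2}$. These multipliers are uniformly bounded in the norms $[\,\cdot\,]_b$, by translation invariance. For functions $F_L$ with such Fourier supports one has $\|\sum_LF_L\|^2_{H^\sigma}\le C\sum_LL^{2\sigma}\|F_L\|^2$. Now apply i). For ii), put the $L^2$ norm on the argument carrying $P_L$. For iii), always put it on $f$.
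\end{proof}

\begin{lemma}\label{lm:pair}
Let $0<s<1/2$, $0\le\sigma<1/2$ and $\nu>\sigma+1/2-s$. Then
\[
\|\om_1^\sigma V_{12}\,u\otimes u\|_{L^2L^2}\le C\|u\|_{X^\nu}\|u\|_{X^s}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:bern}
\||\nabla|^\sigma(Vf)\|\le CL^\sigma\|Vf\|\qquad\text{if }\operatorname{supp}\wh f\subset\{|p|\le2L\}.
\end{equation}
By scaling we may take $L=1$. Let $V'=\min\{1,V\}$. We have $f=\chi*f$ for a fixed Schwartz function $\chi$, and $V'(x)\le(1+|x-y|)V'(y)$. Hence
\[
\|V'\nabla f\|+\|f\|_{C^1(B(0,2))}\le C\|V'f\| .
\]
As $|\nabla V'|\le V'$, this bounds $V'f$ in $H^1$. It also bounds $(V-V')f$ in $H^\sigma$, because $V-V'$ is supported in the unit ball and belongs to $H^\sigma$ for $\sigma<1/2$. This proves (\ref{eq:bern}).

We apply (\ref{eq:bern}) to $V_{12}P_Lu\otimes P_{L'}u$ for fixed $x_2$. Then we use (\ref{eq:basic}) and Lemma \ref{lm:disp} i) on the factor of lower frequency. For every $\delta>0$, the left side of the claim is at most
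\[
C\sum_{L,L'}L^\sigma\min\{L,L'\}^{1/2+\delta}L^{-\nu}L'^{-s}\,\|u\|_{X^\nu}\|u\|_{X^s}.
\]
For small $\delta$ the sum converges, since $\min\{L,L'\}^{1/2+\delta}\le L^{1/2-s+2\delta}L'^{s-\delta}$.
\end{proof}

We need the well-posedness theorem of \cite{HL} in the spaces $X^\sigma$. The solutions below are limits of smooth solutions, so they agree with those of \cite{HL,Le}.

\begin{lemma}\label{lm:hartree}
Let $s>1/4$ and $\ph\in H^s$. The constants below depend only on $s,\sigma,T,R$ and on an upper bound for $|\lambda|$.
\begin{itemize}
\item[i)] Equation (\ref{eq:hartree}) has a unique maximal solution which belongs to $X^s$ for all $T<T_*(\ph)$. Its $L^2$ norm is conserved. If $\sup_{t\le T}\|\ph_t\|_{H^s}\le R$, its $X^\sigma$ norm is at most $C\|\ph\|_{H^\sigma}$ for every $\sigma\ge0$.
\item[ii)] Let $\|\wt\ph\|_{X^s}\le R$, and put
\[
\delta_\sigma=\|\wt\ph_0-\ph\|_{H^\sigma}+\|(i\partial_t-\om)\wt\ph-\lambda\cT(\wt\ph,\wt\ph,\wt\ph)\|_{L^1H^\sigma}.
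\]
If $\delta_s\le1/C$, then $T<T_*(\ph)$, and the $X^\sigma$ norm of $\ph_t-\wt\ph_t$ is at most $C\delta_\sigma$ for $\sigma=0$ and $\sigma=s$.
\end{itemize}
\end{lemma}

\begin{proof}
On an interval $I$ of length at most one, Lemma \ref{lm:tri} and Lemma \ref{lm:disp} i) with $b=1/2$ give
\begin{equation}\label{eq:tame}
\|\cT(u_1,u_2,u_3)\|_{L^1(I,H^\sigma)}\le C|I|^{1/2}\sum_i\|u_i\|_{X^\sigma(I)}\prod_{j\ne i}\|u_j\|_{X^s(I)}.
\end{equation}
For $\sigma=0$ the sum may be replaced by any one of its terms. If the datum has $H^s$ norm at most $R$ and $|\lambda||I|^{1/2}R^2$ is small, the Duhamel map is therefore a contraction on the ball of radius $2R$ in $X^s(I)$. After shortening $I$, depending on $\sigma$, it also preserves the condition that the $X^\sigma(I)$ norm be at most twice the $H^\sigma$ norm of the datum. Iterating over consecutive intervals gives i). The $L^2$ norm is conserved because the potential is real.

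For ii), apply (\ref{eq:tame}) to the equation for the difference, with $\sigma=s$ and $\sigma=0$. On each short interval, the $X^\sigma(I)$ norm of the difference is at most twice the sum of its initial norm and $\delta_\sigma$. If $\delta_s$ is small, the bound $\|\ph_t\|_{H^s}\le R+1$ persists, and boundedly many steps reach $T$.
\end{proof}

The last lemma reduces all marginals to a single one-particle vector.

\begin{lemma}\label{lm:marg}
Let $\psi\in L^2_s(\bR^{3N})$ and $u\in L^2(\bR^3)$ be normalized, and let $\gamma^{(k)}$ be the marginals of $\psi$. Put $p=\pr u$ and $y=q\gamma^{(1)}u$. Then
\[
\tr\Big|\gamma^{(k)}-p^{\otimes k}-\sum_{j=1}^kp^{\otimes(j-1)}\otimes\big(|y\rangle\langle u|+|u\rangle\langle y|\big)\otimes p^{\otimes(k-j)}\Big|\le\frac{C_k}N\|(\cN+1)U\psi\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\|q_1\psi\|^2=N^{-1}\|\cN^{1/2}U\psi\|^2$ and $\|q_1q_2\psi\|\le N^{-1}\|\cN U\psi\|$. Let $\pi_0,\pi_1,\pi_2$ project onto the states in which none, one, or at least two of the first $k$ particles lie in the range of $q$. Then
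\[
\|\pi_1\psi\|\le k\|q_1\psi\|,\qquad\|\pi_2\psi\|\le k\|q_1q_2\psi\|,\qquad\tr|\pi_i\gamma^{(k)}\pi_j|\le\|\pi_i\psi\|\|\pi_j\psi\| .
\]
So the blocks with $i+j\ge2$ are within the allowed error, and so is $\pi_0\gamma^{(k)}\pi_0-p^{\otimes k}=(\|\pi_0\psi\|^2-1)p^{\otimes k}$. The block $\pi_1\gamma^{(k)}\pi_0$ is the sum of $k$ permuted copies of $|y'\rangle\langle u|\otimes p^{\otimes(k-1)}$, where
\[
(f,y-y')=\big(\psi,(|u\rangle\langle f|q)_1(1-p_2\cdots p_k)\psi\big)\qquad\text{for all }f .
\]
Hence $\|y-y'\|\le k\|q_1q_2\psi\|$. The remaining block is the adjoint of this one.
\end{proof}

\end{document}
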